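# Quasisimilar subnormal $d$-tuples and their Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasisimilar subnormal operators have the same spectrum, essential spectrum and Fredholm index. We show that all three statements fail for jointly subnormal $d$-tuples in every dimension $d\ge2$. The kernel of the Dirac operator of a $d$-tuple is graded in degrees $0,\dots,d$, and its dimensions in the intermediate degrees can be prescribed at will within one quasisimilarity class.

The Taylor spectrum and the essential spectrum can change even for cyclic tuples, and we determine how far the spectrum can move. In particular, having Taylor spectrum in a given open set $\Omega\subseteq\mathbb C^d$ is a quasisimilarity invariant of subnormal tuples if and only if $\Omega$ is pseudoconvex.

## Introduction

Commuting $d$-tuples $S$ and $T$ of Hilbert space operators are *quasisimilar* if there are bounded operators $X,Y$, both injective with dense range, such that $XS_k=T_kX$ and $S_kY=YT_k$ for all $k$. Clary [5] proved that quasisimilar subnormal operators have equal spectra. Equality of their essential spectra was proved by Raphael [15] for cyclic operators and by Yang [19] in general. We consider the problem of whether these theorems hold for subnormal $d$-tuples and Taylor's joint spectrum.

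The answer is negative for every $d\ge 2$. In section 2 we show that the spectrum, the essential spectrum and the index can all change (Theorem A). In section 3 we show that the spectrum cannot escape from a certain holomorphic hull (Theorem B). In section 4 we construct cyclic tuples whose spectrum fills that hull (Theorem C), and deduce the characterization of pseudoconvexity stated above. Every open subset of $\mathbb C$ is pseudoconvex, so for $d=1$ that statement is Clary's theorem.

The method comes from Arveson [2], who studies a tuple through one self-adjoint operator, its Dirac operator, and computes the kernel of that operator from a grading and from short exact sequences of modules. We apply this computation to the tangential Cauchy–Riemann complex in place of a free resolution. For cyclic tuples we use the gap of the Dirac operator at zero, a quantity which the algebraic Koszul complex does not see and which similarity does not preserve.

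The closest earlier results are affirmative. Putinar [14] proved invariance of the Taylor spectrum and the essential spectrum when both tuples have Bishop's property $(\beta)$, which subnormal tuples need not have when $d\ge2$. Athavale [3] took up the subnormal problem and proved invariance for a class of tuples associated with the ball, including the Szegő tuple. As far as we know, the general problem has remained open, even for cyclic pairs. Other borrowed ideas are credited where they occur.

## 1. Preliminaries: the Dirac operator and its gap

A *Hilbert module* is a separable Hilbert space $H$ with a commuting tuple $T=(T_1,\dots,T_d)$. Module maps are bounded intertwining operators. The tuple is *subnormal* if it is the restriction of a commuting tuple of normal operators to a common invariant subspace. It is a *spherical isometry* if $\sum T_k^*T_k=1$. For a compactly supported finite positive measure $\mu$ on $\mathbb C^d$, let $S_\mu$ be multiplication by the coordinates on $P^2(\mu)$, the closure of the polynomials in $L^2(\mu)$. This tuple is subnormal and cyclic.

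Let $C(v)$ denote exterior multiplication by $v\in\mathbb C^d$ on $\Lambda\mathbb C^d$, and put $c_k=C(e_k)$. Then
$$
C(v)C(w)+C(w)C(v)=0,\qquad C(w)^*C(v)+C(v)C(w)^*=\langle v,w\rangle. \tag{1.1}
$$
For $\lambda\in\mathbb C^d$ define operators on $H\otimes\Lambda\mathbb C^d$ by
$$
B_\lambda=\sum_k(T_k-\lambda_k)\otimes c_k,\qquad D_\lambda=B_\lambda+B_\lambda^*.
$$
Thus $D_\lambda$ is the Dirac operator of $T-\lambda$. We have $D_\lambda=D_0-R(\lambda)$, where $R$ is real-linear and $R(\lambda)^2=|\lambda|^2$.

Since $B_\lambda^2=0$, the operator $B_\lambda$ defines a complex, the Koszul complex. We write $\mathcal H^k(H,\lambda)$ for its cohomology, with no closures taken. The operator $D_\lambda^2=B_\lambda^*B_\lambda+B_\lambda B_\lambda^*$ preserves degrees, so $\ker D_\lambda$ is graded. Let $b_k(T,\lambda)$ be the dimension of its part of degree $k$.

The following facts are standard [2], [6], [16], [18]. The Taylor spectrum $\sigma(T)$, where the cohomology is nonzero, is the set where $D_\lambda$ is not invertible. The essential spectrum $\sigma_e(T)$, where the cohomology is infinite dimensional, is the set where $D_\lambda$ is not Fredholm. Off $\sigma_e(T)$ one has
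$$
b_k(T,\lambda)=\dim\mathcal H^k(H,\lambda),\qquad \operatorname{ind}(T-\lambda)=\sum_k(-1)^kb_k(T,\lambda).
$$
In the two extreme degrees, for every $\lambda$,
$$
b_0=\dim\bigcap_k\ker(T_k-\lambda_k),\qquad b_d=\dim\bigcap_k\ker(T_k-\lambda_k)^*. \tag{1.2}
$$
These two numbers are therefore quasisimilarity invariants.

Define the *gap* of $T$ at $\lambda$ by
$$
\delta(T,\lambda)=\inf\{\|D_\lambda\xi\|:\|\xi\|=1\}.
$$
It vanishes exactly on $\sigma(T)$.

**Proposition 1.**

(i) *For tuples $T,T'$ on the same space, $|\delta(T,\lambda)-\delta(T',\lambda')|\le|\lambda-\lambda'|+2\sum_k\|T_k-T_k'\|$.*

(ii) *If $T=\bigoplus_nT^{(n)}$, then $\delta(T,\lambda)=\inf_n\delta(T^{(n)},\lambda)$. If $\liminf_{n\to\infty}\delta(T^{(n)},\lambda)=0$, then $\lambda\in\sigma_e(T)$.*

(iii) *If $\delta=\delta(T,\lambda)>0$, then every $y\in H$ can be written $y=\sum(T_k-\lambda_k)x_k$ with $\sum\|x_k\|^2\le\delta^{-2}\|y\|^2$.*

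(iv) *If $\sum(T_k-\lambda_k)F_k=1$ for bounded operators $F_k$ commuting with every $T_j$, then $\lambda\notin\sigma(T)$.*

(v) *Suppose $T_k=p_k+v_kU$, where $U$ is a contraction, $p,v\in\mathbb C^d$ and $v\ne0$. Then $\delta(T,\lambda)\ge\operatorname{dist}(\lambda,\Delta)$, where $\Delta=\{p+\zeta v:|\zeta|\le1\}$.*

*Proof.* Part (i) follows from $\|R(\lambda)\|=|\lambda|$ and $\|c_k\|=1$.

In (ii), $D_\lambda$ is a direct sum. The last hypothesis gives an orthonormal sequence on which $D_\lambda$ tends to zero.

For (iii), put $\xi=y\otimes e_1\wedge\dots\wedge e_d$ and let $\eta$ be the component of degree $d-1$ of $D_\lambda^{-1}\xi$. Then $B_\lambda\eta=\xi$ and $\|\eta\|\le\|y\|/\delta$. Up to sign, the coefficients of $\eta$ are the required $x_k$.

In (iv), the operator $h=\sum F_k\otimes c_k^*$ satisfies $B_\lambda h+hB_\lambda=1$ by (1.1), so the cohomology vanishes.

For (v), write $\lambda-p=av+w$ with $w\perp v$. Then $B_\lambda=(U-a)\otimes C(v)-1\otimes C(w)$, and (1.1) gives
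$$
D_\lambda^2=(U-a)(U-a)^*\otimes C(v)C(v)^*+(U-a)^*(U-a)\otimes C(v)^*C(v)+|w|^2.
$$
This is at least $\max(|a|-1,0)^2|v|^2+|w|^2=\operatorname{dist}(\lambda,\Delta)^2$. ∎

## 2. Quasisimilarity and the kernel of the Dirac operator

When $d=1$, the invariants (1.2) account for the whole kernel of $D_\lambda$. We now show that the additional degrees present in higher dimensions are not controlled by quasisimilarity. Let $\mathbb B$ be the open unit ball of $\mathbb C^d$ and $\Sigma$ its boundary.

**Theorem A.** *Let $d\ge2$. For each $\mathbf n=(n_1,\dots,n_d)\in\{0,1,2,\dots,\infty\}^d$ there is a subnormal spherical isometry $T^{\mathbf n}$ with the following properties.*

1. *$\Sigma\subseteq\sigma_e(T^{\mathbf n})\subseteq\sigma(T^{\mathbf n})\subseteq\overline{\mathbb B}$.*
2. *For every $\lambda\in\mathbb B$, the operator $D_\lambda$ has closed range, $b_0(T^{\mathbf n},\lambda)=0$, and $b_k(T^{\mathbf n},\lambda)=n_k$ for $1\le k\le d$.*
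3. *$T^{\mathbf n}$ and $T^{\mathbf n'}$ are quasisimilar if and only if $n_d=n_d'$.*

**Corollary.** *Let $d\ge2$. There are three mutually quasisimilar subnormal $d$-tuples for which $(\sigma,\sigma_e)$ is respectively*
$$
(\Sigma,\Sigma),\qquad(\overline{\mathbb B},\Sigma),\qquad(\overline{\mathbb B},\overline{\mathbb B}).
$$
*Any two integers are the indices of two quasisimilar Fredholm subnormal $d$-tuples.*

*Proof of Corollary.* For the first assertion take $n_1=0,1,\infty$, with all other entries zero. For the second take $n_k=0$ for $k<d-1$. The index at the origin is then $(-1)^d(n_d-n_{d-1})$. Fix $n_d$ sufficiently large and vary $n_{d-1}$. ∎

The proof of Theorem A requires two lemmas. The first says that a module which is both a submodule and a quotient of $M$ is absorbed by the countable direct sum $M^{(\infty)}$.

**Lemma 1.** *Let $j:X\to M$ be an injective module map and $p:M\to X$ a module map with dense range. Then $M^{(\infty)}\oplus X$ is quasisimilar to $M^{(\infty)}$.*

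*Proof.* For $m=(m_n)_{n\ge1}\in M^{(\infty)}$ and $x\in X$, put
$$
\Phi(m,x)=\Big(\frac{m_n+jx}{n}\Big)_{n\ge1},\qquad
\Psi(m)=\Big(\Big(\frac{m_n}{n}\Big)_{n\ge1},\ \sum_n\frac{p\,m_n}{n}\Big).
$$
Both are bounded module maps. The range of $\Phi$ contains all finitely supported sequences. If $\Phi(m,x)=0$, then $m_n=-jx$ for every $n$. Square summability forces $jx=0$, so $x=0$ and $m=0$.

The adjoint $\Psi^*$ is given by the formula for $\Phi$, with the injective operator $p^*$ in place of $j$. Hence $\Psi^*$ is injective with dense range, and so is $\Psi$. ∎

Let $Z^0$ be the Hardy module, that is, $P^2$ of normalized surface measure on $\Sigma$. Its cohomology is well known, and the Dirac operator gives a short derivation.

**Lemma 2.** *For $\lambda\in\mathbb B$, the space $\mathcal H^k(Z^0,\lambda)$ is one-dimensional if $k=d$ and zero otherwise.*

*Proof.* First let $\lambda=0$, and write $B=B_0$. Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$. On $\mathcal P_n$, the adjoint of multiplication by $z_k$ is $(n+d-1)^{-1}\partial_k$.

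By (1.1), the operator $J=\sum\partial_k\otimes c_k^*$ satisfies $BJ+JB=n+d-k$ on $\mathcal P_n\otimes\Lambda^k\mathbb C^d$. On that space we therefore have
$$
(n+d-1)BB^*+(n+d)B^*B=n+d-k.
$$
These spaces are mutually orthogonal and invariant under $D_0^2$. It follows that $D_0^2$ vanishes on the one-dimensional space with $(n,k)=(0,d)$, and is at least $1/(d+1)$ on all the others. This proves the lemma at $\lambda=0$.

For general $\lambda$, the ball has an automorphism
$$
\varphi(z)=(1-\langle z,\lambda\rangle)^{-1}L(z-\lambda),
$$
with $L$ an invertible matrix. Composition with $\varphi$ is a similarity between multiplication by $z$ and multiplication by $\varphi$ on $Z^0$. The Koszul complexes of $z-\lambda$ and of $\varphi$ are isomorphic through the maps $(1-\langle z,\lambda\rangle)^{-k}\otimes\Lambda^kL$ in degree $k$. ∎

*Proof of Theorem A.* For $0\le q\le d-1$, let $\mathcal L^q$ be the space of square integrable tangential $(0,q)$-forms on $\Sigma$, and put $\mathcal L^d=0$. Let $\bar\partial_b:\mathcal L^q\to\mathcal L^{q+1}$ be the tangential Cauchy–Riemann operator on its maximal domain. We use three classical facts about this complex on the sphere ([9]; see also [4, Chapter 9]):

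- its range is closed in every degree;
- its kernel in degree $0$ is $Z^0$;
- it is exact in degrees $1\le q\le d-2$.

Let $W^q$ be the domain of $\bar\partial_b$ in $\mathcal L^q$, with the graph norm. In particular $W^{d-1}=\mathcal L^{d-1}$. For smooth $\phi$ on $\Sigma$ we have
$$
\bar\partial_b(\phi u)=\phi\,\bar\partial_bu+\bar\partial_b\phi\wedge u. \tag{2.1}
$$
Since $\bar\partial_bz_k=0$, the map $u\mapsto(u,\bar\partial_bu)$ identifies $W^q$ with a closed submodule of $\mathcal L^q\oplus\mathcal L^{q+1}$. So the coordinates act on $W^q$ as a subnormal spherical isometry.

By (2.1), every smooth function acts boundedly on $W^q$. Apply Proposition 1(iv) to the functions $(\bar z_k-\bar\lambda_k)/|z-\lambda|^2$ to obtain
$$
\mathcal H^k(W^q,\lambda)=0\qquad\text{for all $k$ and all }\lambda\notin\Sigma. \tag{2.2}
$$

For $1\le q\le d-1$ put $Z^q=\bar\partial_bW^{q-1}$. This is a closed submodule of $W^q$, on which the graph norm equals the $L^2$ norm. It is also a quotient of $W^{q-1}$. The three facts above give exact sequences of Hilbert modules
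$$
0\longrightarrow Z^q\longrightarrow W^q\longrightarrow Z^{q+1}\longrightarrow0,\qquad0\le q\le d-2.
$$
For $\lambda\in\mathbb B$, the long exact cohomology sequence and (2.2) give $\mathcal H^k(Z^{q+1},\lambda)\cong\mathcal H^{k+1}(Z^q,\lambda)$. By Lemma 2, the Dirac operator of $Z^q$ at $\lambda$ is therefore Fredholm, with a one-dimensional kernel lying in degree $d-q$.

Put $M=(W^0\oplus\dots\oplus W^{d-1})^{(\infty)}$, and let $T^{\mathbf n}$ be the tuple of
$$
M\oplus\bigoplus_{k=1}^d(Z^{d-k})^{(n_k)},
$$
where a superscript in parentheses gives the number of copies. This sum involves only finitely many different modules, so assertion 2 follows from the preceding computation.

The module $M$ contains infinitely many copies of the normal module $\mathcal L^{d-1}$ as direct summands, and that module has spectrum $\Sigma$. Hence $\Sigma\subseteq\sigma_e(T^{\mathbf n})$. If $|\lambda|>1$, then $\sum\bar\lambda_kT_k^{\mathbf n}$ has norm at most $|\lambda|<|\lambda|^2$. Thus $\sum\bar\lambda_k(T_k^{\mathbf n}-\lambda_k)$ is invertible, and Proposition 1(iv) completes the proof of assertion 1.

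Finally, $X=\bigoplus_{k=1}^{d-1}(Z^{d-k})^{(n_k)}$ is both a submodule and a quotient of $M$, and $M^{(\infty)}\cong M$. By Lemma 1, $T^{\mathbf n}$ is quasisimilar to the tuple of $M\oplus(Z^0)^{(n_d)}$, which depends only on $n_d$. The converse in assertion 3 follows from (1.2). ∎

*Remark.* Resolving analytic modules by modules of differential forms is a standard technique; see [8]. The module $M$ has a smooth functional calculus and hence has property $(\beta)$ [8]. So Putinar's theorem fails if $(\beta)$ is assumed for only one of the two tuples, even when both are subnormal.

## 3. Holomorphic hulls and spectral inclusion

In the Corollary the spectrum grows from a sphere to a ball, as in Hartogs' extension theorem. We show next that any growth of the spectrum is limited by holomorphic function theory.

For a nonempty bounded open set $G\subseteq\mathbb C^d$, let $\widetilde G$ be the set of $\lambda\in\mathbb C^d$ for which the equation
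$$
(z_1-\lambda_1)f_1+\dots+(z_d-\lambda_d)f_d=1 \tag{3.1}
$$
has no solution in bounded holomorphic functions on $G$. This is the joint spectrum of the coordinates in the Banach algebra $H^\infty(G)$. It is compact and contains $\overline G$, and it equals $\overline G$ when $d=1$.

For example, let $d\ge2$ and $G=\{1<|z|<2\}$. Then $\widetilde G=\{|z|\le2\}$. Indeed, Hartogs' theorem rules out solutions when $|\lambda|<2$, while for $|\lambda|>2$ one can take $f_k=\bar\lambda_k/(\langle z,\lambda\rangle-|\lambda|^2)$.

**Theorem B.** *Let $S$ be a commuting $d$-tuple on $H$ and $T$ a subnormal $d$-tuple on $H'$. Suppose there is a module map $X:H\to H'$ with dense range. Then $\sigma(T)\subseteq\widetilde G$ for every bounded open set $G\supseteq\sigma(S)$.*

*Proof.* We use two properties of Taylor's functional calculus [17], [8]. If an operator $Y$ intertwines commuting tuples $S$ and $N$, then $Yf(S)=f(N)Y$ for every $f$ holomorphic near $\sigma(S)\cup\sigma(N)$. For normal tuples, this calculus agrees with the one given by the spectral theorem.

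Let $N$ be a normal extension of $T$ on $K\supseteq H'$, with spectral measure $E$. Let $\beta$ be a closed ball disjoint from $\sigma(S)$. The operator $E(\beta)X$ intertwines $S$ with the restriction of $N$ to $E(\beta)K$. Taking $f=1$ near $\sigma(S)$ and $f=0$ near $\beta$ gives $E(\beta)X=0$.

Countably many such balls cover the complement of $\sigma(S)$, and $X$ has dense range. Hence $H'\subseteq E(\sigma(S))K$. After restricting $N$, we may assume $\sigma(N)\subseteq\sigma(S)$.

For $f\in H^\infty(G)$ we now have $f(N)X=Xf(S)$, so $f(N)$ leaves $H'$ invariant. If $\lambda\notin\widetilde G$, choose a bounded solution of (3.1) and apply Proposition 1(iv) to $F_k=f_k(N)|_{H'}$. ∎

*Remark.* For $S=T$, the inclusion $\sigma(N)\subseteq\sigma(S)$ obtained above is Putinar's spectral inclusion theorem [13].

## 4. Growth of the Taylor spectrum: cyclic case

The examples of section 2 have infinite multiplicity, and they differ in the kernels of their Dirac operators. We now construct cyclic examples, in which the gap closes although no kernel appears. They show that the hull in Theorem B is the right one.

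**Theorem C.** *Let $d\ge2$ and let $G\subseteq\mathbb C^d$ be nonempty, bounded and open. There are mutually absolutely continuous measures $\mu,\nu$, carried by $G$, such that $S_\mu$ and $S_\nu$ are quasisimilar and*
$$
\sigma(S_\nu)=\sigma_e(S_\nu)=\overline G,\qquad\sigma(S_\mu)=\sigma_e(S_\mu)=\widetilde G.
$$

**Corollary.** *For an open set $\Omega\subseteq\mathbb C^d$ the following are equivalent.*

(a) *$\Omega$ is pseudoconvex.*

(b) *Whenever $S,T$ are quasisimilar subnormal $d$-tuples and $\sigma(S)\subseteq\Omega$, one has $\sigma(T)\subseteq\Omega$.*

(c) *Statement (b) holds for cyclic $S$ and $T$.*

*Proof of Corollary.* Assume (a) and let $\lambda\notin\Omega$. On a pseudoconvex open set, finitely many holomorphic functions without common zeros generate the unit ideal [12]. So (3.1) has a holomorphic solution on $\Omega$. It is bounded on any open $G$ with $\sigma(S)\subseteq G\Subset\Omega$, and Theorem B gives $\lambda\notin\sigma(T)$. Thus (a) implies (b), which implies (c).

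Suppose (a) fails. Then $d\ge2$, and we use the characterization of pseudoconvexity by Hartogs figures [7]. It provides an injective holomorphic map $\Phi$ of the unit polydisc $P$ into $\mathbb C^d$, a point $a\in P$ with $\lambda=\Phi(a)\notin\Omega$, and a set
$$
\Theta=\{z\in P:|z_1|>s\ \text{ or }\ \max_{k\ge2}|z_k|<t\},\qquad0<s,t<1,
$$
with $\Phi(\Theta)\subseteq\Omega$.

Choose a slightly smaller Hartogs figure $\Theta'\Subset\Theta$ whose enclosing polydisc still contains $a$. Put $G=\Phi(\Theta')\Subset\Omega$. If $f$ solved (3.1) on $G$, then $f\circ\Phi$ would extend to that polydisc, and evaluation at $a$ would give $0=1$. Hence $\lambda\in\widetilde G$, and Theorem C shows that (c) fails. ∎

The measures in Theorem C will be built from simple pieces. From now on $d\ge2$.

A *disc* is a set $\Delta=\{p+\zeta v:|\zeta|\le1\}$ with $v\ne0$, and its *rim* is the circle $|\zeta|=1$. A *net* is a finite union $V$ of discs lying in distinct complex lines, such that no rim meets the line of another disc. Let $A(V)$ be the Banach algebra of continuous functions on $V$ that are holomorphic inside each disc.

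A measure is *admissible* for $V$ if it is carried by the rims and has a continuous, strictly positive density with respect to arc length. Two admissible measures for the same net give equivalent norms, and hence similar tuples. For admissible $\mu$, evaluation at a point inside any of the discs is bounded on $P^2(\mu)$. So $V\subseteq\sigma(S_\mu)$, and Proposition 1(i) gives
$$
\delta(S_\mu,\lambda)\le\operatorname{dist}(\lambda,V). \tag{4.1}
$$

**Lemma 3.** *Let $V$ be a union of discs $\Delta_1,\dots,\Delta_m$ in distinct lines $\ell_1,\dots,\ell_m$. Let $L$ be a compact convex set disjoint from $V$, possibly empty. Every function holomorphic near $L\cup V$ is a uniform limit of polynomials on $L\cup V$.*

*Proof.* Suppose $z\notin L\cup V$ lies on at most one of the lines. Choose $j$ so that $z\notin\ell_i$ for $i\ne j$. There is a polynomial $q$ that vanishes on these $\ell_i$ and has $q(z)=1$.

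A union of two disjoint compact convex sets is polynomially convex. So there is a polynomial $u$ with $u(z)=1$ and $|u|<1$ on $L\cup\Delta_j$. For large $N$, the polynomial $qu^N$ shows that $z$ lies outside the polynomial hull of $L\cup V$.

The hull is therefore the union of $L\cup V$ and a finite set. Extend the given function by zero near the extra points and apply the Oka–Weil theorem [12]. ∎

The next two lemmas produce a small gap. Curves with growing corona constants go back to Cole's counterexample (see [10]). The passage from a supremum norm to a weighted $L^2$ norm is a minimax device used in the Toeplitz corona problem [1].

**Lemma 4.** *Let $\lambda\in\widetilde G$ and $\varepsilon>0$. There is a net $V\subseteq G$, which is $\varepsilon$-dense in $G$, such that every solution $f\in A(V)^d$ of (3.1) has $\max_V|f|>1/\varepsilon$.*

*Proof.* Cover $G$ by countably many open balls whose dilates by $\sqrt d$ about their centers lie in $G$. Circumscribe an open polydisc $P_\alpha\subseteq G$ about each ball. Choose the orthonormal axes of these polydiscs successively, so that different polydiscs have no parallel axes.

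Let $Q$ be a countable dense subset of $G$. In the coordinates of $P_\alpha$, let $Q_\alpha$ be the product of the $d$ coordinate projections of $Q\cap P_\alpha$. Consider all slices of $P_\alpha$ by lines that pass through a point of $Q_\alpha$ and are parallel to an axis of $P_\alpha$. As $\alpha$ varies, these form a countable family of open discs $O_1,O_2,\dots$ in distinct lines, and their union contains $Q$.

Let $V_n$ be the union of the closures of $O_1,\dots,O_n$, each shrunk about its center by a factor $\rho_n\in(1-1/n,1)$. By avoiding finitely many values of $\rho_n$, we arrange that $V_n$ is a net. Each point of $Q$ lies in $V_n$ for all large $n$, so $V_n$ is eventually $\varepsilon$-dense in $G$.

Suppose that infinitely many $V_n$ carry a solution of (3.1) bounded by $1/\varepsilon$. By Montel's theorem and a diagonal argument, a subsequence of these solutions converges locally uniformly on every $O_j$. The limit $f$ is a single-valued function on $\bigcup O_j$. It is holomorphic on each $O_j$, is bounded by $1/\varepsilon$, and satisfies (3.1).

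Let $P'$ be a smaller polydisc concentric with $P_\alpha$. One can pass between any two points of $Q_\alpha\cap P'$ by changing one coordinate at a time, without leaving $Q_\alpha\cap P'$. Each step takes place in one of the slices, so Cauchy's estimate shows that $f$ is Lipschitz on $Q_\alpha\cap P'$. Hence $f|_{Q_\alpha}$ has a continuous extension $f_\alpha$ to $P_\alpha$.

This extension agrees with $f$ on each of the chosen slices of $P_\alpha$, because $Q_\alpha$ is dense in that slice. These slices are dense among all slices parallel to the axes. So $f_\alpha$ is holomorphic in each variable separately, and hence holomorphic.

On $Q\cap P_\alpha\cap P_\beta$ we have $f_\alpha=f=f_\beta$. The $f_\alpha$ therefore patch to a bounded holomorphic solution of (3.1) on $G$, contrary to $\lambda\in\widetilde G$. So $V=V_n$ works for all large $n$. ∎

**Lemma 5.** *Let $\lambda\in\widetilde G$ and $\varepsilon>0$. There are a net $V\subseteq G$, which is $\varepsilon$-dense in $G$, and an admissible measure $\mu$ for $V$ with $\delta(S_\mu,\lambda)\le2\varepsilon$.*

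*Proof.* Let $V'$ be given by Lemma 4, and let $\mathcal F$ be the convex set of solutions of (3.1) in $A(V')^d$. We claim that there is a probability measure $\tau$ on $V'$ with
$$
\int|f|^2\,d\tau\ge\varepsilon^{-2},\qquad f\in\mathcal F. \tag{4.2}
$$
If $\mathcal F$ is empty, any $\tau$ will do. Otherwise, consider the real continuous functions on $V'$ that dominate $|f|^2$ for some $f\in\mathcal F$. They form a convex set, disjoint from the open convex set $\{u:\max u<\varepsilon^{-2}\}$. Separate the two sets by a nonzero real measure that is bounded above on the second. Such a measure is positive, and normalizing it gives (4.2).

Enlarge the discs of $V'$ slightly about their centers to obtain a net $V\subseteq G$. Write $\tau=\sum\tau_j$, with $\tau_j\ge0$ carried by the $j$th disc of $V'$. Sweep $\tau_j$ onto the rim of the enlarged disc by the Poisson kernel. Adding normalized arc length on the union of the rims gives an admissible measure $\mu$ of mass $2$.

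For polynomials $p$, subharmonicity and Cauchy's formula give
$$
\int|p|^2\,d\tau\le\int|p|^2\,d\mu,\qquad\max_{V'}|p|\le\text{const}\cdot\|p\|_{L^2(\mu)}.
$$
So restriction extends to a continuous map $P^2(\mu)\to A(V')$. This map commutes with multiplication by the coordinates and is contractive into $L^2(\tau)$.

If $\delta=\delta(S_\mu,\lambda)>0$, Proposition 1(iii) gives a solution $f\in P^2(\mu)^d$ of (3.1) with $\int|f|^2d\mu\le2\delta^{-2}$. Its restriction belongs to $\mathcal F$. By (4.2), $\varepsilon^{-2}\le2\delta^{-2}$. ∎

On the same net, a different choice of weights makes the gap almost as large as (4.1) allows.

**Lemma 6.** *For every net $V$ and every $\varepsilon>0$, there is an admissible measure $\nu$ with*
$$
\delta(S_\nu,\lambda)\ge\operatorname{dist}(\lambda,V)-\varepsilon,\qquad\lambda\in\mathbb C^d.
$$

*Proof.* Let $\Delta_1,\dots,\Delta_m$ be the discs of $V$, let $\ell_j$ be their lines, and let $s_j$ be arc length on the $j$th rim. Then $K_j=P^2(s_j)$ is the Hardy space of $\Delta_j$. The module $H=P^2(\sum s_j)$ is a submodule of $K=\bigoplus K_j$. Write $T$ for the tuple of $K$.

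We first show that $H$ has finite codimension. For $i\ne j$ there is an affine function that vanishes on $\ell_i$ and has no zero on the $j$th rim. If the two lines meet, any affine function vanishing on $\ell_i$ but not identically on $\ell_j$ will do. If they are disjoint, there is one equal to $0$ on $\ell_i$ and $1$ on $\ell_j$.

Let $q_j$ be the product of these functions over $i\ne j$. Then $q_jK_j$ is closed, has finite codimension in $K_j$, and lies in $H$. Put $E_j=K_j\ominus q_jK_j$ and $E=\bigoplus E_j$. Then
$$
H=E^\perp\oplus F
$$
for a subspace $F$ of the finite dimensional space $E$.

For $t>0$, let $\Gamma_t$ act on $K_j$ as the scalar $t^j$, and put $\nu_t=\sum t^{2j}s_j$. Then $\Gamma_t$ is a unitary module map from $P^2(\nu_t)$ onto the submodule
$$
H_t=\Gamma_tH=E^\perp\oplus\Gamma_tF.
$$

Choose a basis of $F$ adapted to the filtration by the subspaces $F\cap(E_j\oplus\dots\oplus E_m)$. The first nonzero components of the basis vectors are then linearly independent. Let $F_0$ be their span. If a basis vector $x$ has first nonzero component $x_j\in E_j$, then $t^{-j}\Gamma_tx\to x_j$ as $t\to0$. Consequently the projection onto $H_t$ converges in norm to the projection onto $H_0=E^\perp\oplus F_0$.

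The limit $H_0$ is a submodule, and by construction $H_0=\bigoplus_j(H_0\cap K_j)$. On each nonzero summand the tuple has the form in Proposition 1(v), with disc $\Delta_j$ and with $U$ multiplication by $\zeta$. Hence
$$
\delta(T|_{H_0},\lambda)\ge\operatorname{dist}(\lambda,V).
$$

Norm convergence of the projections gives unitaries $Y_t$ on $K$ with $Y_tH_0=H_t$ and $\|Y_t-1\|\to0$. So $S_{\nu_t}$ is unitarily equivalent to $Y_t^*TY_t|_{H_0}$, which tends to $T|_{H_0}$ in norm. By Proposition 1(i), $\nu=\nu_t$ works for small $t$. ∎

*Proof of Theorem C.* Choose a sequence $\lambda_n\in\widetilde G$ that has every point of $\widetilde G$ as a cluster point. We construct nets $V_n$ inductively.

Let $G_n$ be $G$ with the lines of $V_1,\dots,V_{n-1}$ removed. It is open and dense in $G$. By Riemann's extension theorem, bounded holomorphic functions extend across these lines, so $\widetilde{G_n}=\widetilde G$. Lemma 5 gives a net $V_n\subseteq G_n$, which is $1/n$-dense in $\overline G$, and an admissible measure $\mu_n$ with
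$$
\delta(S_{\mu_n},\lambda_n)\le2/n. \tag{4.3}
$$

Apply Lemma 6 to $V_n$ with $\varepsilon=\operatorname{dist}(V_n,\partial G)$. Every segment from a point outside $\overline G$ to $V_n$ crosses $\partial G$. So the resulting admissible measure $\nu_n$ satisfies
$$
\delta(S_{\nu_n},\lambda)\ge\operatorname{dist}(\lambda,G),\qquad\lambda\notin\overline G. \tag{4.4}
$$
Multiplying a measure by a positive constant does not change the unitary equivalence class of its tuple. We may therefore assume that $\mu_n$ and $\nu_n$ are probability measures.

The $V_n$ are pairwise disjoint, and all their lines are distinct. By Lemma 3, for $k\le m$ there is a polynomial $p_{k,m}$ within $1/m$ of the indicator function $1_{V_k}$ on $V_1\cup\dots\cup V_m$. Choose $0<a_n\le2^{-n}$ so small that
$$
a_n\sup_G|p_{k,m}|^2\le2^{-n},\qquad k\le m<n,
$$
and put $\mu=\sum a_n\mu_n$ and $\nu=\sum a_n\nu_n$. These measures are mutually absolutely continuous, and
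$$
\int|p_{k,m}-1_{V_k}|^2\,d\mu\le m^{-2}+2^{-m}.
$$
The same estimate holds for $\nu$. Thus every $1_{V_k}$ belongs to both $P^2(\mu)$ and $P^2(\nu)$. It follows that, up to unitary equivalence,
$$
S_\mu=\bigoplus_nS_{\mu_n},\qquad S_\nu=\bigoplus_nS_{\nu_n}. \tag{4.5}
$$

Corresponding summands are similar, say through $X_n$. As in Hoover [11], the operators $\bigoplus X_n/\|X_n\|$ and $\bigoplus X_n^{-1}/\|X_n^{-1}\|$ then make the two sums quasisimilar.

By (4.4) and Proposition 1(ii), $\sigma(S_\nu)\subseteq\overline G$. For $\lambda\in\overline G$, (4.1) gives $\delta(S_{\nu_n},\lambda)\le1/n$, so $\lambda\in\sigma_e(S_\nu)$.

For $\lambda\in\widetilde G$, (4.3) gives $\delta(S_{\mu_n},\lambda)\le2/n+|\lambda-\lambda_n|$. This tends to zero along a subsequence, so $\lambda\in\sigma_e(S_\mu)$.

Finally, by Lemma 3, every $f\in H^\infty(G)$ multiplies each $P^2(\mu_n)$ into itself, with norm at most $\|f\|_\infty$. Hence it acts on the sum (4.5). Proposition 1(iv) now gives $\sigma(S_\mu)\subseteq\widetilde G$. ∎

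### Concluding remarks and examples

Theorems B and C determine exactly how far the spectrum can move out of an open set $\Omega$. Let $S$ range over the subnormal tuples with $\sigma(S)\subseteq\Omega$, and let $T$ range over the subnormal tuples quasisimilar to $S$. Then the union of the sets $\sigma(T)$ is $\bigcup_{G\Subset\Omega}\widetilde G$.

By the last Corollary, quasisimilar subnormal tuples have the same Taylor spectrum whenever both spectra are intersections of pseudoconvex open sets. No such hypothesis gives equality of essential spectra, even for cyclic tuples.

**Proposition 2.** *For $d\ge2$ there are quasisimilar cyclic subnormal $d$-tuples, both with Taylor spectrum $\{|z|\le2\}$, whose essential spectra are $\{1\le|z|\le2\}$ and $\{|z|\le2\}$.*

*Proof.* Take $G=\{1<|z|<2\}$ in the proof of Theorem C. Before choosing the polynomials $p_{k,m}$, adjoin the set $V_0=\overline{\mathbb B}$, with $\mu_0=\nu_0$ equal to normalized surface measure on $\Sigma$. Lemma 3 with $L=\overline{\mathbb B}$ supplies the required polynomials. So (4.5) holds with the Hardy module $Z^0$ as an additional summand in both tuples.

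The spectrum of $Z^0$ lies in $\overline{\mathbb B}$. By Lemma 2, its Dirac operator is Fredholm but not invertible at each point of $\mathbb B$. Since $\widetilde G=\{|z|\le2\}$, the assertion follows. ∎

We do not know whether two quasisimilar *cyclic* subnormal tuples, both Fredholm, must have the same index. The tuples of Theorem A are not cyclic, and the tuple $S_\mu$ of Theorem C is not Fredholm at any point of its spectrum.
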